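\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CT}{\operatorname{CT}}

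\begin{document}

\title{Rigid ideals and modular curves from letterplace ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fl{\o}ystad and Nematbakhsh conjectured that for every finite poset $P$ the letterplace ideal $L(2,P)$ deforms over a polynomial ring to a rigid ideal, and that this ideal is homogeneous for a natural positive multigrading. We prove the first assertion for all letterplace ideals $L(n,P)$, over every field. We determine when the second holds; it fails for a poset with five elements. For certain larger posets the rigid ideal cannot be multigraded at all, because a component of a multigraded Hilbert scheme through $L(2,P)$ dominates a modular curve of positive genus. Homogeneity can always be restored by an \'etale extension.
\end{abstract}

\maketitle

\section{Introduction}

One usually meets a monomial ideal at the end of a degeneration. Going backwards, is there a single polynomial ideal from which all its deformations can be read off? Such an ideal should be rigid, and one would like it to inherit the multigrading. We show that for letterplace ideals the first wish can always be granted. The second cannot, and modular curves explain why.

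\medskip
\noindent{\it The ideals.}
Let $\kk$ be a field, $n\ge 2$ an integer and $P$ a nonempty finite poset. Let $S$ be the polynomial ring in variables $x_{i,p}$, for $1\le i\le n$ and $p\in P$. The letterplace ideal $L=L(n,P)$ of \cite{EHM,FGH} is generated by the monomials
\[ x_{1,p_1}x_{2,p_2}\cdots x_{n,p_n},\qquad p_1\le p_2\le\cdots\le p_n. \]
It contains $f_p=x_{1,p}\cdots x_{n,p}$ for every $p$. We put $R=S/L$ and grade $S$ by the free abelian group $\Gamma$ on its variables. A $\Gamma$-grading of a polynomial ring $S[v]$ is always understood to extend this one, with the new variables homogeneous. It is {\it positive} if only the constants have degree zero. An algebra, or its defining ideal, is {\it rigid} if its first cotangent cohomology $T^1$ vanishes.

\medskip
\noindent{\it The conjecture.}
Suppose $n=2$ and the Hasse diagram of $P$ is a rooted tree. Fl{\o}ystad and Nematbakhsh \cite{FN} construct a rigid ideal $J(2,P)\subseteq S[u]$ which deforms $L$, with quotient flat over the polynomial ring $\kk[u]$. It is homogeneous for a positive $\Gamma$-grading. They deduce that the general ideal on any multigraded Hilbert scheme component through $L$ is obtained from $J(2,P)$ by a substitution. Their Conjecture 9.8 makes two assertions for every finite poset: such a rigid ideal exists, and it is homogeneous for a positive $\Gamma$-grading.

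\medskip
\noindent{\it Results.}
We settle both assertions. The minimal generators of $T^1(R)$ are indexed by an explicit set $\cT$ of pairs $(p,m)$, where $p\in P$ and $m$ is a monomial (Corollary \ref{cor:T1}). Let $u$ consist of one variable $u_{p,m}$ for each pair.

\begin{thmx}\label{thm:A}
For all $\kk$, $n$ and $P$ there is an ideal $J(n,P)\subseteq S[u]$ with the following properties.
\begin{itemize}
\item Its quotient ring is flat over $\kk[u]$, with fibre $R$ over $u=0$.
\item It is rigid, and its quotient ring is a normal Cohen--Macaulay domain.
\item Every infinitesimal deformation of $L$ is obtained from it by a substitution.
\end{itemize}
\end{thmx}

Give $u_{p,m}$ the degree $\deg f_p-\deg m$. Let $Q=S[u]$, and let $Q_0$ be its subring of degree $0\in\Gamma$.

\begin{thmx}\label{thm:B}
\begin{enumerate}
\item There are an \'etale $Q_0$-algebra $C$ and a $\Gamma$-homogeneous ideal of $Q\otimes_{Q_0}C$ with the three properties above.
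\item The ideal $L$ deforms, flatly over a polynomial ring $\kk[v]$, to a rigid ideal of $S[v]$ which is homogeneous for a positive $\Gamma$-grading if and only if there are positive integer weights $\omega$ on the variables of $S$ such that
\begin{equation}\label{eq:W}
\omega(f_p)>\omega(m)\quad\text{for all }(p,m)\in\cT. \tag{W}
\end{equation}
\end{enumerate}
\end{thmx}

Condition \eqref{eq:W} fails already for $n=2$ and a lattice with five elements. One might hope to repair the conjecture by dropping positivity and keeping homogeneity. This is impossible. Let $P_\ell$ be the poset with minimal elements $p^i$ and maximal elements $q^j$, where $i,j\in\ZZ/\ell$, and
\[ p^i<q^j\iff j\notin\{i,i+1\}. \]

\begin{thmx}\label{thm:C}
Let $\ell\ge 11$ be a prime different from the characteristic of $\kk$, and let $L=L(2,P_\ell)$.
\begin{enumerate}
\item Suppose $\kk$ is algebraically closed. For a suitable positive grading of $S$, the ideal $L$ is a smooth point of the multigraded Hilbert scheme, and the component through it has a dominant rational map to the modular curve $X_1(\ell)$. In particular this component is not unirational.
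\item No $\Gamma$-homogeneous rigid ideal of a polynomial ring $S[v]$ deforms $L$ flatly over $\kk[v]$, whatever the degrees of the $v_i$. This remains so if flatness and rigidity are required only along $v=0$.
\end{enumerate}
\end{thmx}

So the \'etale extension in Theorem \ref{thm:B} cannot be replaced by a localization. Our ideals are less explicit than the determinantal formulas of \cite{FN}. We give a recursion for the formal family, which terminates under \eqref{eq:W}; in general the passage to polynomials is an existence proof.

\medskip
\noindent{\it Deforming monomial ideals.}
Altmann and Christophersen \cite{AC} describe $T^1$ and $T^2$ of Stanley--Reisner rings, and higher cotangent cohomology is treated in \cite{IMP}. Nematbakhsh \cite{N} computes $T^1$ for quadratic monomial ideals and gives criteria for the vanishing of $T^2$. Lohne \cite{Lo} proves smoothness of the Hilbert scheme at certain squarefree ideals attached to powers of the maximal ideal. Almousa, Fl{\o}ystad and Lohne \cite{AFL} pose a lifting conjecture for a class containing the letterplace ideals. Formal lifting is the first step here, and we prove what we need in Section \ref{sec:formal}. Our main concern is which formal families can be realized by polynomials.

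\medskip
\noindent{\it Borrowed ideas.}
The constant terms of Section \ref{sec:formal} are of the kind used in multivariable Lagrange inversion \cite{Go}. Applying Artin approximation over a ring of invariants is a known method of equivariant algebraization; see \cite{AHR}. The relation between polygons of rational curves and modular curves is that of Deligne and Rapoport \cite{DR}. Christophersen \cite{Ch} relates deformations of triangulated tori to abelian surfaces with level structure.

\medskip
\noindent{\it Organization of the paper.}
Section \ref{sec:prel} fixes the language of ridges and families. Section \ref{sec:formal} constructs the formal family. Section \ref{sec:rigid} turns it into a rigid ideal, proving Theorems \ref{thm:A} and \ref{thm:B}(1). Section \ref{sec:pos} treats positivity, and Section \ref{sec:mod} proves Theorem \ref{thm:C}.

\section{Letterplace ideals and their families}\label{sec:prel}

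\subsection{Ridges}
Over every field, $R$ is Cohen--Macaulay of codimension $|P|$; see \cite[Cor.~2.5]{EHM} or \cite[Cor.~2.4]{FGH}. We say that $x_{i,p}$ has {\it colour} $p$. A {\it face} is a set of variables whose product is not in $L$. Since $f_p\in L$, each facet omits exactly one variable of each colour.

A {\it ridge} $\rho$ is a facet with one variable removed. It omits two variables $y,y'$ of one colour $p$, called the colour of $\rho$, and one variable $w_q$ of each colour $q\neq p$. A subscript $\rho$ means that the variables in $\rho$ are inverted. We write $g|_\rho$ for the result of setting all variables outside $\rho$ to zero in $g$. There are two cases.
\begin{itemize}
\item $\rho$ lies in two facets. Then $L_\rho=(yy',\,w_q: q\ne p)$.
\item $\rho$ lies in one facet, say $\rho\cup\{y\}$. Then $L_\rho=(y',\,w_q:q\ne p)$, and we call $\rho$ a {\it boundary ridge}.
\end{itemize}

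\subsection{Complete families}
We use \cite{Ha,Se} for deformation theory. Recall that lifts of the generators of $L$ generate an infinitesimal deformation, that is, have a flat quotient, exactly when all relations lift \cite[App.~A]{Se}. Hence a {\it formal family} with parameters $v=(v_1,\dots,v_r)$ is given by a row $F$ and a matrix $M$ over $S[[v]]$ with $FM=0$, which reduce modulo $(v)$ to generators of $L$ and to generators of their relations.

At $v=0$ the derivatives $\partial F/\partial v_i$ define elements of $\Hom_S(L,R)$. We call the formal family {\it complete} if their classes generate the $R$-module $T^1(R)$. Equivalently, they generate $\Hom_S(L,R)$ together with the derivatives $\partial F/\partial x_{i,p}$.

A {\it family} is a finitely generated $\kk[v]$-algebra $\cR$ with an identification $\cR/(v)=R$, which is flat over $\kk[v]$ along the special fibre. Here ``along the special fibre'' means at all primes containing $(v)$. Lifting the variables of $S$ gives a formal family. Its classes in $T^1(R)$ do not depend on the lifts, so we may speak of complete families.

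Let $A$ be a local Artinian $\kk$-algebra with residue field $\kk$. A {\it substitution} is a $\kk$-algebra map $\Phi:S[[v]]\to S\otimes A$ with $\Phi(x_{i,p})\equiv x_{i,p}$ and $\Phi(v_i)\equiv0$ modulo $\fm_A$. Since $\Phi(F)\Phi(M)=0$, the row $\Phi(F)$ generates a deformation of $L$ over $A$.

\begin{lemma}\label{lem:subst}
Fix a complete formal family. Let $A'\to A$ be surjective, and let $I'$ be a deformation over $A'$ whose reduction to $A$ is induced by a substitution $\Phi$. Then $\Phi$ lifts to a substitution inducing $I'$. In particular every infinitesimal deformation is induced by a substitution, and so lifts along every surjection.

If the family is homogeneous for a quotient group of $\Gamma$, the same holds for homogeneous deformations and degree-preserving substitutions.
\end{lemma}

\begin{proof}
We may assume that the kernel is $\kk\epsilon$, with $\epsilon\fm_{A'}=0$. Any lift of $\Phi$ induces a deformation which differs from $I'$ by an element of $\Hom_S(L,R)$. Write this element as $\sum_z c_z\,(\partial F/\partial z)|_{v=0}$, where $z$ runs over the variables of $S[v]$ and $c_z\in S$. Adding $\epsilon c_z$ to the image of each $z$ gives the required lift. In the graded case we may take $c_z$ homogeneous of degree $\deg z$.
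\end{proof}

\section{The formal family of deformations}\label{sec:formal}

We deform the complete intersection $(f_p:p\in P)$ and make $L$ follow. In this section the coefficient ring $\Lambda$ of $S$ is a field or $\ZZ$. In both cases $R$ is reduced, Cohen--Macaulay and free over $\Lambda$.

\subsection{Lifting is decided on the boundary}
For a finite set of parameters $u$ and $N\ge1$, put
\[ A'=\Lambda[u]/(u)^{N+1},\qquad \fn=(u)^NA',\qquad A=A'/\fn. \]
Let $I$ be a deformation of $L$ over $A$. For each $p$, let $F_p\in S\otimes A'$ be a lift of $f_p$ whose image over $A$ lies in $I$.

Let $\rho$ be a boundary ridge of colour $p$, and put $D=A'[\rho^{\pm1}][y,y']$. Modulo the nilpotent ideal $(u)$, each $F_q$ with $q\ne p$ is a unit multiple of $w_q$. So
\[ D[w]/(F_q:q\ne p)=D, \]
and we denote this elimination of the $w_q$ by a bar. The image of $I$ in $D/\fn D$ is a deformation of $(y')$, hence principal, and it contains the image of $\bar F_p$. Lifting a generator and the cofactor to $D$, we can write
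\begin{equation}\label{eq:tau}
\bar F_p=GG'+\tau_\rho,\qquad G\equiv f_p/y',\quad G'\equiv y'\pmod{(u)},
\end{equation}
with $\tau_\rho\in\fn D$. Changing the lifts changes $\tau_\rho$ by an arbitrary element of $\fn\cdot(y,y')$. We normalize so that $\tau_\rho\in\fn\otimes\Lambda[\rho^{\pm1}]$. It is then well defined, and it vanishes exactly when $I_\rho$ has a lift over $A'$ containing all the $F_q$.

Suppose we add elements $g_q\in\fn\otimes S_\rho$ to the $F_q$. The values of the $w_q$ change by elements of $\fn D$, and this does not affect $\bar F_p$, because $f_p$ involves no $w_q$. Hence
\begin{equation}\label{eq:change}
\tau_\rho\text{ is replaced by }\tau_\rho+g_p|_\rho .
\end{equation}

\begin{lemma}\label{lem:lift}
The ideal $I$ lifts to a deformation over $A'$ containing all the $F_p$ if and only if $\tau_\rho=0$ for all boundary ridges. This lift is unique. It is homogeneous if $I$ and the $F_p$ are.
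\end{lemma}

\begin{proof}
Extend the $f_p$ by $h_1,\dots,h_s$ to a generating set of $L$, with module of relations $Z$. Choose lifts $H_j\in S\otimes A'$ of the $h_j$ whose images lie in $I$. Given a relation, lift it to a relation over $A$, lift its coefficients to $A'$, and evaluate on the $F_p$ and $H_j$. This defines the usual obstruction $o\in\fn\otimes\Hom_S(Z,R)$, which vanishes exactly when the $F_p$ and $H_j$ generate a deformation.

Changing the $H_j$ changes $o$ through the natural map
\[ \delta:R^s\longrightarrow\Hom_S(Z,R). \]
Its kernel is $\Hom_S(L/(f_p:p\in P),R)$. This is zero, since $R$ is reduced and the $f_p$ generate $L$ at every minimal prime. Let $E$ be the cokernel of $\delta$. Then the desired lift exists exactly when the class of $o$ in $\fn\otimes E$ vanishes, and it is unique. In the graded case all choices can be made homogeneous. The same criterion holds after inverting variables.

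Now $\Hom_S(Z,R)$ embeds in a free $R$-module. If $\fp$ is a prime of $R$ of height at least two, then $R_\fp$ has depth at least two, and the depth lemma applied to
\[ 0\to R^s\to\Hom_S(Z,R)\to E\to0 \]
shows that $\fp$ is not associated to $E$. The variables outside a prime of height at most one form a facet or a ridge. Therefore $E\to\prod_\rho E_\rho$ is injective, the product being over all ridges.

At a ridge lying in two facets the $F_p$ themselves generate a lift of $I_\rho$. At a boundary ridge the condition is $\tau_\rho=0$.
\end{proof}

Let $\fb_p\subseteq R$ be the ideal spanned by the monomials whose support lies in no boundary ridge of colour $p$. Let $\cT$ be the set of pairs $(p,m)$ such that $m$ is a minimal monomial generator of $\fb_p$ and is not divisible by $f_p/x_{i,p}$ for any $i$. This set does not depend on $\Lambda$.

\begin{corollary}\label{cor:T1}
The map $\phi\mapsto(\phi(f_p))_p$ identifies $\Hom_S(L,R)$ with $\bigoplus_p\fb_p$. Over a field, the pairs in $\cT$ give a minimal generating set of $T^1(R)$, where $(p,m)$ sends $f_p$ to $m$ and the other $f_q$ to zero.
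\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:lift} and \eqref{eq:change} with one parameter and $N=1$. The derivation $\partial/\partial x_{i,p}$ corresponds to the element $f_p/x_{i,p}$ of the summand $\fb_p$.
\end{proof}

\subsection{Constant terms}
Now let $\Lambda=\ZZ$. Since $(u)$ is nilpotent, the expression
\[ \Pi_p=f_p\,\log\Big(\frac{F_p}{f_p}\Big)\prod_{q\ne p}\frac{f_q}{F_q}, \]
expanded in the parameters $u$, is a Laurent polynomial in the variables of $S$ with coefficients in $A'\otimes\QQ$. It does not depend on a ridge, and this is what makes the various $\tau_\rho$ compatible.

\begin{lemma}\label{lem:CT}
Let $\rho$ be a boundary ridge of colour $p$. Then $\tau_\rho$ is the sum of those terms of $\Pi_p$ which involve no variable of $S$ outside $\rho$. Moreover $\tau_\rho$ has no negative exponents.
\end{lemma}

\begin{proof}
As $A'$ is torsion free, we may tensor with $\QQ$. Write $\CT_w$ for the constant term in the variables $w_q$, and consider the linear functional
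\[ h\longmapsto \CT_w\Big(h\prod_{q\ne p}\frac{f_q}{F_q}\Big)
\qquad\text{on } D[1/f_p][w]. \]
If $h$ is a multiple of some $F_q$ with $q\neq p$, the expression in brackets contains only positive powers of $w_q$, so the value is zero. The functional is therefore $h\mapsto\kappa\bar h$, where $\kappa\in1+(u)D$ is its value at $1$. Using \eqref{eq:tau} and $(u)\tau_\rho=0$ we get
\[ \CT_w\Pi_p=\kappa f_p\log\frac{\bar F_p}{f_p}
=\kappa f_p\log\frac{y'G}{f_p}+\kappa f_p\log\frac{G'}{y'}+\tau_\rho . \]
The first summand contains only positive powers of $y'$, and the second only positive powers of $y$. This proves the first claim.

Let $z\in\rho$ and $\sigma=\rho\setminus\{z\}$. After inverting the variables in $\sigma$, all but at most two of the $f_q$ are unit multiples of variables. So $R_\sigma$ is a Cohen--Macaulay quotient of codimension at most two of a smooth $\QQ$-algebra. Infinitesimal deformations of such algebras always lift: this is clear for hypersurfaces, and in codimension two it is the theorem of Schaps \cite[\S8]{Ha}. Hence $I_\sigma$ has a lift, and this lift contains elements $F_q-g_q$ with $g_q\in\fn\otimes S_\sigma$. By \eqref{eq:change} we have $\tau_\rho=g_p|_\rho$, which contains no negative power of $z$.
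\end{proof}

\begin{theorem}\label{thm:formal}
Over every field there is a complete $\Gamma$-homogeneous formal family with parameters $u_{p,m}$, for $(p,m)\in\cT$.
\end{theorem}

\begin{proof}
We work over $\ZZ$ and start from
\[ F_p=f_p-\sum_{(p,m)\in\cT}u_{p,m}\,m. \]
By Lemma \ref{lem:lift} these lie in a homogeneous deformation modulo $(u)^2$.

Suppose we have a homogeneous deformation modulo $(u)^N$ containing homogeneous polynomials $F_p$. Compute $\Pi_p$ modulo $(u)^{N+1}$. Let $g_p$ be the sum of those terms of $\Pi_p$ whose monomial in the $x$-variables is supported on some boundary ridge of colour $p$. By Lemma \ref{lem:CT}, $g_p$ lies in $\fn\otimes S$; in particular its coefficients are integers. It is homogeneous of degree $\deg f_p$, and $g_p|_\rho=\tau_\rho$ for every boundary ridge $\rho$ of colour $p$. Replacing each $F_p$ by $F_p-g_p$ makes all $\tau_\rho$ vanish, and Lemma \ref{lem:lift} gives a homogeneous deformation modulo $(u)^{N+1}$.

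In the limit we obtain homogeneous $F$ and $M$ over $\ZZ$ with $FM=0$. Their reduction to $\kk$ is complete by Corollary \ref{cor:T1}.
\end{proof}

\begin{example}
For $n=2$ write $p_i$ for $x_{i,p}$. Let $P$ consist of an element $a$ below two incomparable elements $b,c$. The recursion starts from $F_a=a_1a_2-u_{a,b_1c_1}b_1c_1$. In third order it adds $u_{a,b_1c_1}u_{b,c_2}u_{c,b_2}$, which is the term found in \cite[\S4.2]{FN}.
\end{example}

\section{Rigid ideals}\label{sec:rigid}

\subsection{Rigidity and completeness}
The first half of the next proposition is a local form of \cite[Thm.~8.2]{FN}. The second half will let us rule out all rigid families at once.

\begin{proposition}\label{prop:rigid}
A complete family is rigid along its special fibre. Conversely, a family $S[v]/J$ which is rigid along its special fibre is complete.
\end{proposition}

\begin{proof}
Let $\cR$ be complete. The Jacobi--Zariski sequence of $\kk\to\kk[v]\to\cR$ and flat base change give an exact sequence
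\[ R^r\to T^1(R)\to T^1(\cR/\kk;R)\to0, \]
where the first map is given by the classes of the parameters. So $T^1(\cR/\kk;R)=0$. Localize at a prime containing $(v)$. There $v_1,\dots,v_r$ is a regular sequence, and with $\cR_i=\cR/(v_1,\dots,v_i)$ we have injections
\[ T^1(\cR/\kk;\cR_{i-1})\big/v_iT^1(\cR/\kk;\cR_{i-1})\hookrightarrow T^1(\cR/\kk;\cR_i). \]
Nakayama's lemma and descending induction give $T^1(\cR)=0$ at this prime.

For the converse, let $(F,M)$ be the family of Theorem \ref{thm:formal}, and put $\hat J=JS[[v]]$. Passing to the limit in Lemma \ref{lem:subst} gives $\Phi:S[[u]]\to S[[v]]$ such that $\Phi(F)$ generates $\hat J$. By flatness and Nakayama's lemma, the columns of $\Phi(M)$ generate the relations of $\Phi(F)$. Differentiating $FM=0$ shows that
\[ \Phi(F)\longmapsto\Phi(\partial F/\partial u_{p,m}) \]
defines a homomorphism $\hat J\to S[[v]]/\hat J$. By rigidity and flatness of completion, this is a combination of the partial derivatives with respect to the variables of $S[v]$. Setting $v=0$, we see that the generator $(p,m)$ of $T^1(R)$ is a combination of the classes of the $v_i$.
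\end{proof}

\subsection{A graded family of finite type}
By Gordan's lemma, $Q_0$ is finitely generated and each graded piece $Q_\gamma$ of $Q=S[u]$ is a finite $Q_0$-module. The ideal $\fq=Q_0\cap(u)$ has residue field $\kk$, because $S$ contains no nonconstant monomial of degree zero.

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
Grade $Q_0$ and $Q_\gamma$ by total degree in $u$. Finiteness shows that the $(u)$-adic and $\fq$-adic filtrations of $Q_\gamma$ are cofinal. So the homogeneous entries of the matrices $F$ and $M$ of Theorem \ref{thm:formal} lie in modules $Q_\gamma\otimes_{Q_0}\widehat{Q_0}$. Choose finite presentations of the finitely many $Q_\gamma$ involved. Then $FM=0$ becomes a finite system of polynomial equations over $Q_0$, with a solution in $\widehat{Q_0}$.

By Artin's approximation theorem \cite[Thm.~1.10 and Cor.~2.1]{Ar}, such a system has a solution, congruent to the given one modulo $\fq^2$, in an \'etale $Q_0$-algebra $C$ with $C/\fq C=\kk$. We get homogeneous $\tilde F,\tilde M$ over $\tilde Q=Q\otimes_{Q_0}C$ with $\tilde F\tilde M=0$. Note that $\tilde Q/(u)^N=Q/(u)^N$ for all $N$, and that $\tilde F,\tilde M$ agree with $F,M$ modulo $(u)^2$.

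Put $\cR=\tilde Q/(\tilde F)$. The relations lift to all orders, so the local criterion of flatness shows that $\cR$ is a family. It is complete. Along the special fibre it is therefore rigid, by Proposition \ref{prop:rigid}, and it is Cohen--Macaulay because $R$ is.

We check normality at a prime $\fp\supseteq(u)$. Suppose first that $\fp/(u)$ has height at most one in $R$. Then $R_\fp$ is a localization of some $R_\rho$, so it is a complete intersection, and so is $\cR_\fp$. For a complete intersection the vanishing of $T^1$ says that the Jacobian matrix has full rank. Hence $\cR$ is smooth at $\fp$. For general $\fp$, let $\mathfrak s\subseteq\fp$ have height at most one, and choose $\fp'\subseteq\fp$ minimal over $\mathfrak s+(u)$. Since $\cR_\fp$ is Cohen--Macaulay, $\fp'/(u)$ has height at most one. So $\cR$ is smooth at $\fp'$, and hence at $\mathfrak s$. Serre's criterion shows that $\cR_\fp$ is normal.

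Let $W\subseteq\Spec\cR$ be the locus where flatness, rigidity, normality or the Cohen--Macaulay property fails, together with the irreducible components which miss $\Spec R$. It is closed, disjoint from $\Spec R$, and stable under the torus $\Spec\kk[\Gamma]$. Its ideal is thus homogeneous and comaximal with $(u)$, so it contains an element of degree zero congruent to $1$ modulo $(u)$. Invert a lift of this element in $C$. Now $\cR$ is flat, rigid, normal and Cohen--Macaulay everywhere. It is a domain, because $\Spec R$ is connected and meets every component. The statement on substitutions is Lemma \ref{lem:subst}.
\end{proof}

\subsection{Returning to a polynomial ring}
The family just constructed lives in an \'etale extension of $S[u]$. Two spare coordinates are enough to embed a neighbourhood of its special fibre in the original affine space.

\begin{lemma}\label{lem:embed}
Let $R$ be a quotient of $\kk[z_1,\dots,z_d]$ which is finite over $\kk[z_1,\dots,z_{d-2}]$. Let $\cR$ be a finitely generated $\kk[u]$-algebra with $\cR/(u)=R$. After inverting an element of $1+(u)\cR$, the map $\kk[z]\to R$ lifts to a surjection of $\kk[u]$-algebras $\kk[z,u]\to\cR$.
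\end{lemma}

\begin{proof}
Choose lifts $\zeta_i\in\cR$ of the $z_i$. We shall modify the last two.

The map $B=\kk[z_1,\dots,z_{d-2},u]\to\cR$ is quasi-finite along $\Spec R$. The quasi-finite locus is open, so after localizing we may assume the map is quasi-finite. By Zariski's main theorem there is a finite $B$-subalgebra $B'\subseteq\cR$ such that $\Spec\cR$ is open in $\Spec B'$. The immersion $\Spec R\to\Spec B'$ is finite, hence closed. So some $h\in B'$ maps to $1$ in $R$ and vanishes on the complement of $\Spec\cR$. Replace $\cR$ by $\cR_h=B'_h$, and $B'$ by its image there.

Choose $e\geq1$ with $h^{e-1}(\zeta_{d-1}-1)\in B'$, and put
\[ \zeta'_{d-1}=\zeta_{d-1}-1+h^{-e}. \]
This is still a lift of $z_{d-1}$. Multiplying by $h^{e-1}$ shows that $h^{-1}\in B'[\zeta'_{d-1}]$. Thus $\cR=B'[\zeta'_{d-1}]$, which is finite over the subring $B_1$ generated by $u$, $\zeta_1,\dots,\zeta_{d-2}$ and $\zeta'_{d-1}$.

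The finite $B_1$-module $\cR/B_1[\zeta_d]$ vanishes modulo $(u)$. By Nakayama's lemma it is killed by some $g\in1+(u)B_1$. Hence $\cR_g$ is generated over $B_1$ by $\zeta_d$ and $g^{-1}$. Put
\[ \zeta'_d=\zeta_d-1+g^{-1}, \]
which is a lift of $z_d$. Since $\zeta_d$ is integral over $B_1$, the element $g^{-1}$ is integral over the subring $B_1[\zeta'_d]$ of $\cR_g$. This subring contains $g$, and multiplying an integral equation by a power of $g$ shows that it contains $g^{-1}$. It then contains $\zeta_d$ too, and so equals $\cR_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $P=\{p\}$, take $J=(f_p-u_{p,1})$. Assume $|P|\ge2$. The relations $f_p=0$ show that $R$ is finite over the subring generated by the $(n-1)|P|$ linear forms $x_{i,p}-x_{i+1,p}$. So Lemma \ref{lem:embed} applies to the algebra $\cR$ of Theorem \ref{thm:B}(1), after a linear change of coordinates in $S$. Let $J(n,P)$ be the kernel of the resulting surjection from $S[u]$.

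Its quotient ring is a localization of $\cR$ with the same special fibre. It is therefore a rigid normal Cohen--Macaulay domain, flat over $\kk[u]$. It is a complete family, so Lemma \ref{lem:subst} gives the last property.
\end{proof}

\section{When the fine grading is positive}\label{sec:pos}

A $\Gamma$-grading of a polynomial ring is positive exactly when some homomorphism $\Gamma\to\ZZ$ is positive on the degrees of all variables \cite[Lemma 5.2]{FN}.

\begin{proof}[Proof of Theorem \ref{thm:B}(2)]
If \eqref{eq:W} holds, the grading of $Q=S[u]$ is positive. Then $Q_0=\kk$, so $C=\kk$ in the proof of Theorem \ref{thm:B}(1), and the homogeneous rigid ideal lies in $Q$. In this case each $Q_\gamma$ is finite dimensional, and the recursion of Theorem \ref{thm:formal} terminates.

Conversely, let $J\subseteq S[v]$ be a rigid deformation which is homogeneous for a positive $\Gamma$-grading. It is complete by Proposition \ref{prop:rigid}. The class of $v_i$ in $T^1(R)$ is homogeneous of degree $-\deg v_i$, and every homogeneous generating set contains elements of all the degrees of the minimal generators. So each $\deg u_{p,m}$ occurs among the $\deg v_i$. A homomorphism $\Gamma\to\ZZ$ which is positive on the variables of $S[v]$ gives weights satisfying \eqref{eq:W}.
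\end{proof}

For $n=2$ the set $\cT$ is described in \cite[Thm.~6.7]{FN}. The monomials $m$ with $(p,m)\in\cT$ are those minimal under divisibility with the following properties: $m\notin L$, neither $p_1$ nor $p_2$ divides $m$, and $r_1m,\,s_2m\in L$ for all $r<p$ and all $s>p$.

\begin{example}
Let $P$ be the five-element lattice in which three incomparable elements $a,b,c$ lie between a bottom and a top element. Then $\cT$ contains
\[ (a,b_1c_2),\qquad(b,c_1a_2),\qquad(c,a_1b_2). \]
The product of the three monomials is $f_af_bf_c$, so \eqref{eq:W} fails. This disproves the second assertion of \cite[Conj.~9.8]{FN} over every field.
\end{example}

\begin{example}
Let $P$ be a zigzag poset of any length. After renaming the variables, $L(2,P)$ is generated by the products $a_ia'_i$ and $a_ia_{i+1}$. For an inner index $i$, the monomials $m$ are the products of one of $a'_{i-1},a_{i-2}$ with one of $a'_{i+1},a_{i+2}$, using those variables which exist. At the two ends $m$ is a single variable. The weights $\omega(a_i)=\omega(a'_i)=K-3^i$ satisfy \eqref{eq:W} for large $K$. So the conjecture holds in full for zigzags.
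\end{example}

\section{Multigraded Hilbert schemes and modular curves}\label{sec:mod}

Let $\ell$ and $L=L(2,P_\ell)$ be as in Theorem \ref{thm:C}. Part (2) is unaffected by extending the field, so we assume that $\kk$ is algebraically closed. Put
\[ a_i=x_{1,p^i},\quad a'_i=x_{2,p^i},\quad b_j=x_{2,q^j},\quad b'_j=x_{1,q^j}. \]
Then $L$ is generated by the $a_ia'_i$, the $b_jb'_j$, and the $a_ib_j$ with $j\notin\{i,i+1\}$. We grade $S$ by $\Gamma_\ell=\ZZ^3\oplus\ZZ/\ell$ as follows:
\begin{align*}
\deg a_i&=(1,0,0;\,3i),&\deg a'_i&=(0,0,1;\,-2i-1),\\
\deg b_j&=(0,1,0;\,3j),&\deg b'_j&=(0,0,1;\,-2j).
\end{align*}
This grading is positive. Let $H$ be the Hilbert scheme of $\Gamma_\ell$-homogeneous ideals with the Hilbert function of $L$, as constructed by Haiman and Sturmfels \cite{HS}. By Theorem \ref{thm:formal} and Lemma \ref{lem:subst}, homogeneous infinitesimal deformations of $L$ always lift. So the local ring $\cO$ of $H$ at $L$ is regular. Let $K$ be its fraction field.

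\subsection{A family of genus one curves}
Consider the universal quotient of $S\otimes\cO$. Its graded pieces are free over $\cO$, and those whose degree has third coordinate zero form a quotient ring of $\cO[a,b]$. This ring defines a flat family
\[ \cC\subseteq\PP^{\ell-1}\times\PP^{\ell-1}\times\Spec\cO . \]
Fix a primitive $\ell$th root of unity $\zeta$. By homogeneity, $\cC$ is preserved by the automorphism
\[ \sigma:\quad a_i\mapsto\zeta^{3i}a_i,\qquad b_j\mapsto\zeta^{3j}b_j . \]

The special fibre is defined by the $a_ib_j$ with $j\notin\{i,i+1\}$. It is a reduced cycle of $2\ell$ lines. The nodes are the points where only $a_r$ and $b_s$ are nonzero, with $s\in\{r,r+1\}$. On each line $\sigma$ acts with order $\ell$.

\begin{lemma}\label{lem:smooth}
The generic fibre $\cC_K$ is a smooth geometrically connected curve of genus one.
\end{lemma}

\begin{proof}
We first smooth the node $(a_r,b_s)$ in a one-parameter family. Define $i$ and $j$ by
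\[ \{r,i\}=\{s-1,s\},\qquad\{s,j\}=\{r,r+1\}. \]
Thus $(i,j)=(r-1,r+1)$ if $s=r$, and $(i,j)=(r+1,r)$ if $s=r+1$. Replace the three generators $a_ib_j$, $a_ia'_i$, $b_jb'_j$ of $L$ by
\begin{equation}\label{eq:three}
a_ib_j-t^2a_rb_s,\qquad a_ia'_i-t\,a_rb'_j,\qquad b_jb'_j-t\,b_sa'_i,
\end{equation}
and keep all the others. In both cases these polynomials are $\Gamma_\ell$-homogeneous: modulo $\ell$ we have $i+j=r+s$, $\;i-1=3r-2j$ and $j=3s-2i-1$.

The relations of $L$ are generated by Koszul relations, which always lift, and by linear relations between two generators with a common variable. Up to sign, the polynomials \eqref{eq:three} are the maximal minors of
\[ \begin{pmatrix}a_i&tb_s&b'_j\\ ta_r&b_j&a'_i\end{pmatrix}, \]
so the two linear relations among the three changed generators lift.

An unchanged generator sharing a variable with a changed one is of the form $a_ib_l$ or $a_lb_j$. In the first case $l\notin\{i,i+1,j\}$. Since $s\in\{i,i+1\}$, we get $l\notin\{r,r+1\}$, so $a_rb_l$ is an unchanged generator. Both changed generators containing $a_i$ have second term divisible by $a_r$, and hence their relations with $a_ib_l$ lift. The second case is symmetric, using the unchanged generator $a_lb_s$.

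We have thus obtained a flat homogeneous family, and so a local homomorphism $\widehat\cO\to\kk[[t]]$. In the chart $a_r=b_s=1$ the pullback of $\cC$ is the plane curve $a_ib_j=t^2$.

At each node $\nu$ the completed local ring of $\cC$ has the form $\widehat\cO[[X,Y]]/(XY-t_\nu)$ with $t_\nu\in\widehat\cO$. The family above shows that $t_\nu\ne0$. The non-smooth locus over $\widehat\cO$ is finite, and its parts lie over the loci $t_\nu=0$. Since $\widehat\cO$ is a domain, the generic fibre is smooth. Finally the special fibre has $h^0=1$ and Euler characteristic zero for its structure sheaf. Flatness and semicontinuity give the same for $\cC_K$.
\end{proof}

\subsection{The obstruction to homogeneity}
We use two classical facts; see \cite{DR,KM}. The automorphism group of an elliptic curve has order dividing $24$. For a prime $\ell\ge5$ invertible in $\kk$, pairs consisting of an elliptic curve and a point of order $\ell$ are classified by an open subset of a smooth connected projective curve $X_1(\ell)$, of genus $(\ell-5)(\ell-7)/24$.

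\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) The automorphism $\sigma$ is nontrivial on the special fibre, so by flatness it has order $\ell$ on $\cC_K$. Let $E$ be the Jacobian of $\cC_K$. Since $\ell$ is prime to $24$, the induced automorphism of $E$ is trivial. Hence $\sigma$ is translation by a point $e\in E(K)$ of order $\ell$. The pair $(E,e)$ is a $K$-point of $X_1(\ell)$.

The order of vanishing at the maximal ideal of $\cO$ is a discrete valuation of $K$. Over its valuation ring, $\cC$ is a semistable model of $\cC_K$ whose special fibre is a cycle of lines. So $E$ has multiplicative reduction, and its $j$-invariant has a pole. In particular the $j$-invariant is not in $\kk$, and we obtain an inclusion
\[ \kk(X_1(\ell))\subseteq K . \]
For $\ell\ge11$ the genus is positive. By L\"uroth's theorem, $K$ is not contained in a purely transcendental extension of $\kk$.

(2) Suppose that $J\subseteq S[v]$ is a $\Gamma$-homogeneous deformation of $L$ which is flat and rigid along $v=0$. It is $\Gamma_\ell$-homogeneous, and it is complete by Proposition \ref{prop:rigid}.

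As in \cite[\S9]{FN}, we make a generic substitution. The $\kk$-algebra maps $S[v]\to S$ preserving $\Gamma_\ell$-degrees form a finite dimensional affine space. Let $\cO'$ be its local ring at the map which fixes $S$ and sends $v$ to zero. The image of $J$ under the universal map generates a homogeneous ideal of $S\otimes\cO'$. Modulo each power of the maximal ideal of $\cO'$, this is a deformation induced by a substitution. The graded pieces of its quotient ring are finite $\cO'$-modules, and so they are free. This gives a local homomorphism $\cO\to\cO'$.

By Lemma \ref{lem:subst}, the induced map of tangent spaces is surjective. Both rings are regular with residue field $\kk$, so $\cO\to\cO'$ is injective. Then $K$ lies in the rational function field $\operatorname{Frac}\cO'$, contradicting (1).
\end{proof}

Over every field, therefore, $P_{11}$ or $P_{13}$ is a poset for which the rigid ideal of Theorem \ref{thm:A} cannot be chosen $\Gamma$-homogeneous. The proof uses the torsion of $\Gamma_\ell$ to produce the level structure, and it leaves the following open.

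\begin{question}
For the standard grading of $S$, is the Hilbert scheme component through a letterplace ideal always unirational?
\end{question}

\end{document}
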